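\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Series of positive terms which determine, for perturbations of every degree, the exact number of zeros of the Abelian integrals of a quadratic centre of codimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{§1}
When an integrable plane vector field is perturbed by polynomials of degree $n$, the closed orbits which give birth to limit cycles are marked, to first order, by the zeros of an integral. The infinitesimal form of Hilbert's sixteenth problem, posed by Arnold, asks for the greatest number of these zeros. Exact answers valid in every degree are rare. The model is Petrov's bound $n-1$ for the Hamiltonian $y^2+x^3-x$ (\textit{Funct. Anal. Appl.} 22, 1988).

For the quadratic centres of codimension four, called $Q_4$, even the case $n=2$ resisted for three decades. \.Zo\l\k{a}dek (\textit{J. Differential Equations} 109, 1994) and Iliev (\textit{Bull. Sci. Math.} 122, 1998) conjectured the answer three. Gavrilov and Iliev proved the bound eight (\textit{J. Math. Anal. Appl.} 357, 2009), and Zhao lowered it to five (\textit{Nonlinearity} 24, 2011). Meng and Zhao have just proved the conjecture (arXiv:2611.33230). All these results concern quadratic perturbations, and we know of no sharp bound for any $n\ge3$.

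\paragraph{§2}
We shall solve the problem for all $n\ge2$ at once. A generic centre $Q_4$ has the normal form
\[
\dot\zeta=-i\zeta+4\zeta^2+2|\zeta|^2+\lambda\bar\zeta^2,\qquad |\lambda|=2,\quad\lambda\notin\mathbb R .
\]
Write $\zeta=\zeta_1+i\zeta_2$ and $\lambda=\lambda_1+i\lambda_2$, and put
\[
a=\tfrac14(2-\lambda_1)\in(0,1),\qquad X=1+\lambda_2\zeta_1-(2+\lambda_1)\zeta_2,\qquad Y=a+2\lambda_2\zeta_1 .
\]
Apart from the constant factor $2/\lambda_2$, the system becomes
\begin{equation}\label{sys}
\dot X=XY-3aX+2a,\qquad \dot Y=2Y(Y-a)-4aX(X-1).
\end{equation}
With $\psi=X^2-Y$, it has the integrating factor $\psi^{-5/2}$ and the first integral
\[
H=\left(X^3-\tfrac32XY+\tfrac32aX-a\right)\psi^{-3/2}.
\]
The closed orbits about the centre $(1,a)$ are ovals $\gamma_b\subset\{H=b^{-1/2}\}$, with $1-a<b<1$. If $\varepsilon P$ and $\varepsilon Q$ are added to the two equations, the term of first order in the displacement function is a nonzero constant multiple of
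\[
I(b)=\oint_{\gamma_b}\psi^{-5/2}(P\,dY-Q\,dX).
\]
The result is the following.

\medskip\noindent
\textit{Let $0<a<1$ and $n\ge2$, and let $P,Q$ range over the real polynomials of degree at most $n$. The integrals $I$ form a space of dimension $n+2$. Each one that does not vanish identically has at most $n+1$ zeros in $(1-a,1)$, counted with multiplicity. Any $n+1$ distinct points of this interval are the simple zeros of one of them.}

\paragraph{§3}
Our use of series has a precedent in Euler's \textit{Nova series infinita maxime convergens perimetrum ellipsis exprimens} (\textit{Novi Comm. Acad. Sci. Petrop.} 18, 1774; E448). After a symmetric change of variable, he integrates term by term and obtains the series
\[
1-\frac{1\cdot1}{4\cdot4}\,x-\frac{1\cdot1}{4\cdot4}\cdot\frac{3\cdot5}{8\cdot8}\,x^2-\cdots,
\]
whose coefficients are simple products with evident signs. He then uses differentiation to insert factors into these products or to remove them. We apply similar operations to the Wronskians of our integrals and, by total positivity, find series with positive terms.

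The space of §2 is first reduced to a standard form (§§5--9). It is then enlarged until the series show that its Wronskians do not vanish (§§10--14). Finally the added functions are removed one at a time (§§15--18).

\paragraph{§4}
We write $W$ for the Wronskian, $(\alpha)_i=\alpha(\alpha+1)\cdots(\alpha+i-1)$, and $\doteq$ for equality up to a nonzero constant factor. We put $1/m!=0$ for negative integers $m$. Three classical facts will be used; see Karlin, \textit{Total Positivity} (1968), and Karlin and Studden, \textit{Tchebycheff Systems} (1966).

(a) If $f_1,\dots,f_L$ are analytic on an interval and none of the Wronskians $W(f_1,\dots,f_N)$, $N\le L$, vanishes at any point of it, then every nontrivial linear combination has at most $L-1$ zeros there, counted with multiplicity.

(b) If $\sum_{m\ge0} c_mx^m$ is $e^x$, or $(1-x)^{-d}$ with $d$ a positive integer, and $c_m=0$ for $m<0$, then all minors of the matrix $(c_{j-i})$ are nonnegative.

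(c) For a list $S$ of functions, Jacobi's identity reads
\[
\left(\frac{W(S,g)}{W(S,f)}\right)'=\frac{W(S)\,W(S,f,g)}{W(S,f)^2}.
\]

\paragraph{§5}
We begin by separating the variables, in a variant of the cubic model of Gavrilov and Iliev. For fixed $b$ put
\[
X=\frac1u,\qquad Y=\frac{1-bw^2}{u^2},\qquad \phi(u)=3u^2-2u^3,\qquad \Phi=a\phi(u)+b\phi(w)-1,
\]
with $u,w>0$. Then $\psi=bw^2/u^2$ and $H-b^{-1/2}=\Phi/(2b^{3/2}w^3)$.

Let $1-a<b<1$. The function $\Phi$ is negative on the boundary of the square $0<u,w<\frac32$. Its only critical point inside is the maximum $(1,1)$, where its value is
\[
E=a+b-1,\qquad 0<E<\min(a,b).
\]
Thus $\Phi>0$ defines a disc $D_b$ in the square, and its boundary is $\gamma_b$. These ovals shrink to the centre as $b\to1-a$. As $b\to1$ they become unbounded in the $(X,Y)$ plane, so they fill the period annulus.

By Green's formula $I=[R]$, where
\[
R=\psi(P_X+Q_Y)-5XP+\tfrac52Q
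\]
has degree at most $n+1$, and
\begin{equation}\label{br}
[R]=\iint\psi^{-7/2}R\,dX\,dY=2b^{-5/2}\iint_{D_b}R\,u^3w^{-6}\,du\,dw .
\end{equation}

\paragraph{§6}
Many of these integrals reduce to one another. For smooth $f$, the function $\psi^{-5/2}\dot f$ is the divergence of a field tangent to $\gamma_b$, and therefore $[\psi\dot f]=0$. We have $\dot\psi=2(Y-a)\psi$. The choices $f=X^jY^i/\psi$ and $f=\log\psi$ then give
\begin{align}
(j+2i-2)[X^jY^{i+1}]={}&a(3j+2i-2)[X^jY^i]-2aj[X^{j-1}Y^i]\notag\\
&+4ai[(X^{j+2}-X^{j+1})Y^{i-1}],\label{r1}\\
[Y^2]={}&[X^2Y]-a[X^2]+a[Y].\label{r2}
\end{align}
Relation \eqref{r1} lowers the exponent of $Y$ without raising the degree, except for the monomials $X^2Y$ and $Y^2$. Relation \eqref{r2} disposes of $Y^2$. Hence every $I$ is a combination of
\begin{equation}\label{gen}
[1],\ [X],\ \dots,\ [X^{n+1}],\ [R_*],\qquad R_*=X^2Y-3aX^2+2aX .
\end{equation}

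Conversely, all of these occur, already with $P=0$. The choice $Q=X^j$ gives $[X^j]$ for $j\le n$. The choice $Q=Y^2$ gives $R=2X^2Y+\frac12Y^2$, and hence $[X^2Y]$, by \eqref{r2} and the relation $[Y]=a[1]$. Lastly $Q=X^{n-1}Y$ gives $R=X^{n+1}+\frac32X^{n-1}Y$. Its second term is either a multiple of $X^2Y$ or reducible by \eqref{r1}, so we obtain $[X^{n+1}]$.

\paragraph{§7}
To expand \eqref{gen} in series, put
\[
\chi_j(\rho)=\frac{(1-\rho)^{j-3/2}}{\Gamma(j-\frac12)}\qquad(j\ge0,\ 0<\rho<1).
\]
Let $\mathcal G$ be the space of series $g=\sum_{j\ge0}A_j\chi_j$ in which $A_j/j!$ grows at most like a power of $j$. The factorial series
\[
\hat g(\sigma)=\Gamma(\sigma)\sum_{j\ge0}\frac{A_j}{\Gamma(\sigma+j-\frac12)}
\]
converges for large $\sigma$ and determines $g$. If $A_0=0$, it is the Mellin transform $\int_0^1\rho^{\sigma-1}g\,d\rho$. In that case $-g'$ and $\vartheta g=-\rho g'$ also belong to $\mathcal G$, because
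\begin{equation}\label{th}
-\chi_j'=\chi_{j-1},\qquad \vartheta\chi_j=\chi_{j-1}-(j-\tfrac32)\chi_j .
\end{equation}
Their transforms are $(\sigma-1)\hat g(\sigma-1)$ and $\sigma\hat g(\sigma)$ respectively. We shall also need Gauss's sum, valid for large $s$:
\begin{equation}\label{gauss}
\sum_{i\ge0}\frac{(\alpha)_i(\beta)_i}{i!\,\Gamma(s+i)}=\frac{\Gamma(s-\alpha-\beta)}{\Gamma(s-\alpha)\Gamma(s-\beta)} .
\end{equation}

For an integer $m$ let $p_m(\rho)=\sum u^m/|\phi'(u)|$, the sum being taken over the two roots of $\phi(u)=\rho$ in $(0,\frac32)$. The function $\sqrt{1-\rho}\,p_m$ is algebraic and is holomorphic in $|1-\rho|<1$. So $p_m\in\mathcal G$, with $A_0=0$, and the beta integral gives
\begin{equation}\label{pm}
\hat p_m(\sigma)=\int_0^{3/2}u^m\phi^{\sigma-1}du\doteq\left(\tfrac{27}4\right)^\sigma\frac{\Gamma(2\sigma+m-1)\Gamma(\sigma)}{\Gamma(3\sigma+m-1)} .
\end{equation}

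\paragraph{§8}
Now set
\[
t=\frac{1-b}a,\qquad r=\frac{1-a\rho}b,\qquad K_1(r)=\int_0^{3/2}\max(\phi(w)-r,0)\,w^{-6}dw .
\]
We have $R_*u^3=(1-a\phi(u)-bw^2)/u$ and $w\Phi_w-5\Phi=3(1-a\phi(u)-bw^2)-2\Phi$. The integral of $u^{-1}\partial_w(\Phi w^{-5})$ over $D_b$ is zero, so $R_*u^3$ may be replaced in \eqref{br} by $\frac23\Phi/u$. Taking $\rho=\phi(u)$ as the variable, we obtain
\[
\sqrt b\,[X^j]=\frac2a\int_t^1p_{3-j}\,\frac{\partial}{\partial\rho}\frac{K_1(r)}b\,d\rho,\qquad
\sqrt b\,[R_*]=\frac43\int_t^1p_{-1}\frac{K_1(r)}b\,d\rho .
\]
Following Gavrilov and Iliev, we now differentiate once, and put
\[
\Lambda I=b^2\frac{d}{db}\bigl(\sqrt b\,I\bigr).
\]
This may be done under the integral sign, since $K_1$ is $(1-r)^{3/2}$ times a function analytic at $r=1$. It replaces $K_1(r)/b$ by $-(rK_1)'$. By \eqref{pm} and the multiplication formulas of the gamma function, the Mellin transform of $-(rK_1)'$ is
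\[
\frac{\sigma-1}{\sigma(\sigma+1)}\,\hat p_{-6}(\sigma+2)\doteq\frac{\Gamma(\sigma)\Gamma(\sigma-\frac32)}{\Gamma(\sigma-\frac13)\Gamma(\sigma+\frac13)} .
\]
Comparison with \eqref{gauss} shows that
\[
-(rK_1)'\doteq K(r)=\sum_{i\ge0}V_i\,\chi_{i+2}(r),\qquad V_i=\frac{\Gamma(i+\frac76)\Gamma(i+\frac{11}6)}{i!}.
\]

Define, for $j\ge0$ and $g=\sum A_j\chi_j\in\mathcal G$,
\begin{equation}\label{h}
h_j(b)=\sqrt{\frac ab}\,\sum_{i\ge0}V_i\,\frac{E^{i+j}}{a^jb^i\,(i+j)!},\qquad \langle g\rangle=\sum_{j\ge0}A_jh_j .
\end{equation}
The general term of this double series is at most a polynomial in $i,j$ times $(E/a)^j(E/b)^i$. Hence it converges absolutely and locally uniformly, together with all its derivatives. This justifies the rearrangements below.

If $A_0=0$, integration term by term with the beta integral gives
\[
\int_t^1g\,K(r)\,d\rho=\langle g\rangle,\qquad \int_t^1g\,\frac{\partial K(r)}{\partial\rho}\,d\rho=\langle-g'\rangle .
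\]
Therefore $\Lambda[X^j]\doteq\langle-p_{3-j}'\rangle$ and $\Lambda[R_*]\doteq\langle p_{-1}\rangle$. The map $g\mapsto\langle g\rangle$ is injective, since $h_j$ vanishes to the exact order $j$ at $E=0$. The map $\Lambda$ is injective on our integrals, since they tend to zero at the centre.

\paragraph{§9}
All these functions come from a single one. Of the two numbers $n/2$ and $(n+1)/2$, let $d$ be the integer and $\eta$ the other. Put
\[
z_1=\tfrac13,\qquad z_2=-\tfrac13,\qquad z_{k+2}=z_k-1,
\]
and, for $k\ge0$,
\[
g_k=\rho^{-d}\sum_{i\ge0}\frac{(\eta-z_{k+1})_i(\eta-z_{k+2})_i}{i!}\,\chi_{n+1+k+i}.
\]
This is an element of $\mathcal G$ whose first term is $\chi_{n+1+k}$. Since $z_{k+1}+z_{k+2}=-k$, formula \eqref{gauss} gives
\begin{equation}\label{gk}
\hat g_k(\sigma)=\frac{\Gamma(\sigma-d)\Gamma(\sigma-\eta)}{\Gamma(\sigma-z_{k+1})\Gamma(\sigma-z_{k+2})},\qquad\text{whence}\qquad g_{k-1}=(\vartheta-z_k)g_k .
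\end{equation}
In particular $\hat g_0\doteq(\frac{27}4)^\sigma\,\Gamma(2\sigma-n-1)\Gamma(\sigma)/\Gamma(3\sigma-1)$. By \eqref{pm} we conclude that $-p_{3-j}'\doteq\pi_j(\vartheta)g_0$ and $p_{-1}\doteq\pi_*(\vartheta)g_0$, where
\[
\pi_j(\sigma)=\prod_{i=j+1}^{n+1}(2\sigma-i)\prod_{i=1}^j(3\sigma-1-i),\qquad
\pi_*(\sigma)=(3\sigma-2)\prod_{i=3}^{n+1}(2\sigma-i).
\]
The polynomials $\pi_0,\pi_1,\pi_3,\dots,\pi_{n+1}$ are independent. Indeed $\pi_i(j/2)=0$ for $i<j$, while $\pi_j(j/2)\ne0$ for $j\ne2$. They all vanish at $\sigma=1$, and $\pi_*$ does not. Together with $\pi_*$ they therefore span all polynomials of degree at most $n+1$.

Thus \textit{$\Lambda$ maps the space of the integrals $I$ bijectively onto the space of the functions $\langle\pi(\vartheta)g_0\rangle$ with $\deg\pi\le n+1$.} Its dimension is $n+2$.

\paragraph{§10}
By §4(a), what we need is the case $k=0$ of the following assertion.

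\medskip\noindent
$(\mathrm S_k)$\quad\textit{For $1\le N\le n+2+k$, the Wronskian $W(\langle g_k\rangle,\langle\vartheta g_k\rangle,\dots,\langle\vartheta^{N-1}g_k\rangle)$ has no zero in $(1-a,1)$.}

\medskip\noindent
We shall prove $(\mathrm S_k)$ for all large even $k$. Afterwards we shall show that $(\mathrm S_k)$ implies $(\mathrm S_{k-1})$ for every $k\ge1$.

\paragraph{§11}
Let $\alpha,\beta$ lie strictly between the same two consecutive integers. Then $(i+\alpha)(i+\beta)$ and $\Gamma(i+\alpha)\Gamma(i+\beta)$ are positive for every integer $i$, negative ones included. This is the sign rule behind the complementary series of the $z$-measures of Borodin and Olshanski (\textit{Comm. Math. Phys.} 211, 2000), from which we borrow it.

For $l\ge0$ and $i\in\mathbb Z$ put
\[
V_i^{(l)}=\frac{\Gamma(i+\alpha)\Gamma(i+\beta)}{(i+l)!}.
\]
This is positive for $i\ge-l$ and zero otherwise. Direct calculation gives
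\begin{equation}\label{rule}
V_{i+1}^{(l)}-iV_i^{(l)}=(\alpha+\beta-l-1)\,V_i^{(l)}+(\alpha-l-1)(\beta-l-1)\,V_i^{(l+1)},
\end{equation}
and the last coefficient is positive. Moreover, for $l<N$, the quantity $V_i^{(l)}$ is $V_i^{(N-1)}$ times a monic polynomial in $i$ of degree $N-1-l$.

\paragraph{§12}
Take first $\alpha=\frac76$ and $\beta=\frac{11}6$, so that $V_i^{(0)}=V_i$. The operator $\mathsf D=b\frac d{db}+\frac12$ acts on the functions $m_{ij}=b^{-i-1/2}E^{i+j}/(i+j)!$ by
\[
\mathsf Dm_{ij}=m_{i-1,j}-i\,m_{ij}.
\]
By \eqref{rule} there are polynomials $q_l$ of degree $l$, with positive leading coefficients and independent of $j$, such that
\begin{equation}\label{ql}
q_l(\mathsf D)h_j=a^{1/2-j}\sum_{i\ge-l}V_i^{(l)}m_{ij}.
\end{equation}
Let $0\le j_1<\dots<j_N$. The Wronskian $W(h_{j_1},\dots,h_{j_N})$ is a positive function times $\det(q_l(\mathsf D)h_{j_\nu})$, where $0\le l<N$ and $1\le\nu\le N$. By the Cauchy--Binet formula and the last remark of §11, it is therefore a positive function times
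\[
\sum_{i_1>\dots>i_N\ge1-N}\ \prod_{\mu}V_{i_\mu}^{(N-1)}\Bigl(\frac Eb\Bigr)^{i_\mu}\ \prod_{\mu<\nu}(i_\mu-i_\nu)\ \det\Bigl(\frac1{(i_\mu+j_\nu)!}\Bigr).
\]
Every term is nonnegative by §4(b). For $i_\mu=1-\mu$ the last determinant equals $\prod_{\mu<\nu}(j_\nu-j_\mu)/\prod_\nu j_\nu!$, which is positive. Hence
\begin{equation}\label{pos}
W(h_{j_1},\dots,h_{j_N})>0\qquad\text{on }(1-a,1).
\end{equation}

\paragraph{§13}
Next we absorb the factor $\rho^{-d}$ of $g_k$. Put $H_0=h_0$ and, for $j\ge1$,
\[
H_j=\langle\rho^{-d}\chi_j\rangle=\sum_{m\ge j}\binom{m-j+d-1}{d-1}\frac{\Gamma(m-\frac12)}{\Gamma(j-\frac12)}\,h_m .
\]
The index $0$ is treated separately because $\Gamma(-\frac12)<0$. The matrix expressing the $H_j$ through the $h_m$ is triangular with unit diagonal, and its minors are nonnegative by §4(b). By the Cauchy--Binet formula, \eqref{pos} therefore holds for the $H_j$ as well.

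Writing $\chi_0=\rho^{-d}\rho^d\chi_0$ and expanding $\rho^d$ in powers of $1-\rho$, we find
\begin{equation}\label{corr}
\Bigl\langle\rho^{-d}\sum_{j\ge0}B_j\chi_j\Bigr\rangle=B_0H_0+\sum_{j\ge1}(B_j-\epsilon_jB_0)H_j,\qquad
\epsilon_j=(-1)^j\binom dj\bigl(-\tfrac12\bigr)_j .
\end{equation}

\paragraph{§14}
Let $k$ be even, put $L=n+2+k$, and let $N\le L$. We apply §11 with $\alpha=\eta+\frac k2-\frac13$ and $\beta=\eta+\frac k2+\frac13$. This is allowed because $\eta$ is half an odd integer. We have $\vartheta(\rho^{-d}G)=\rho^{-d}(\vartheta+d)G$. Hence, by \eqref{th} and \eqref{rule}, the span of $g_k,\dots,\vartheta^{N-1}g_k$ consists of the series
\[
\rho^{-d}\sum_{j\ge0}\omega_j\,p(j)\,\chi_j,\qquad
\omega_j=\frac{\Gamma(j-d-\frac k2-\frac56)\,\Gamma(j-d-\frac k2-\frac16)}{(j-L+N)!},
\]
where $p$ is any polynomial of degree less than $N$. The weight $\omega_j$ is positive for $j\ge L-N$ and zero otherwise.

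Take the basis $p(j)=1,j,\dots,j^{N-1}$. By \eqref{corr} and the Cauchy--Binet formula, the corresponding Wronskian is a sum over all sets $J$ of $N$ indices. Each term is a minor of the coefficients times the positive Wronskian of the $H_j$, $j\in J$. It suffices to show that these minors are nonnegative and not all zero.

If $N<L$, then $\omega_0=0$ and the corrections in \eqref{corr} are absent. Each minor is $\prod_{j\in J}\omega_j$ times the Vandermonde determinant of $J$, as required.

If $N=L$, the coefficient of $H_j$ is $\omega_j\bigl(p(j)-\delta_jp(0)\bigr)$. Here $\delta_j=0$ for $j=0$ and for $j>d$. For $1\le j\le d$, with $n$ fixed and $k\to\infty$,
\[
\delta_j=\frac{\epsilon_j\omega_0}{\omega_j}=\frac{\epsilon_j\,j!}{(-d-\frac k2-\frac56)_j\,(-d-\frac k2-\frac16)_j}=O(k^{-2j}).
\]
If $0\in J$, column operations remove the corrections and the minor is as before. If $0\notin J$, Lagrange's formula gives
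\[
p(0)=\sum_{j\in J}\ell_j\,p(j),\qquad \ell_j=\prod_{i\in J,\ i\ne j}\frac i{i-j},
\]
and the minor is multiplied by $1-\sum_{j\in J}\delta_j\ell_j$. Separating the factors with $i<j$ from those with $i>j$, we find for $j\le d$
\[
|\ell_j|\le j!\prod_{m=1}^L\frac{j+m}m=O(k^j),
\]
uniformly in $J$. The multiplier is thus $1+O(1/k)$, uniformly in $J$. \textit{This proves $(\mathrm S_k)$ for all sufficiently large even $k$.}

\paragraph{§15}
In order to descend we must know the behaviour of our functions as $b\to1$, that is, as $t\to0$. Fix $k\ge1$. For a real polynomial $\pi\ne0$ of degree at most $n+1+k$, put
\[
g=\pi(\vartheta)g_k=\sum A_j\chi_j,\qquad F_\pi=\langle g\rangle .
\]
Then $\hat g(\sigma)/\Gamma(\sigma)=\pi(\sigma)T(\sigma)$, where
\[
T(\sigma)=\frac{\Gamma(\sigma-\eta)}{(\sigma-1)\cdots(\sigma-d)\,\Gamma(\sigma-z_{k+1})\Gamma(\sigma-z_{k+2})}.
\]
The poles of $T$ are simple. They lie at $1,\dots,d$ and at $\eta,\eta-1,\eta-2,\dots$, and $T$ has no zero greater than $z_{k+1}$.

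For $i\in\mathbb Z$ let
\[
G_i(t)=\sum_{j\ge0}A_j\frac{(1-t)^{i+j}}{(i+j)!},\qquad\text{so that}\qquad G_i'=-G_{i-1}.
\]
Since $E/a=1-t$, formula \eqref{ql} becomes
\begin{equation}\label{FG}
q_l(\mathsf D)F_\pi=\sum_{i\ge-l}V_i^{(l)}\Bigl(\frac ab\Bigr)^{i+1/2}G_i(t),
\end{equation}
with the $V_i^{(l)}$ of §12. The beta integral gives
\begin{equation}\label{mel}
\int_0^1t^{\sigma-5/2}G_0(t)\,dt=\Gamma(\sigma-\tfrac32)\,\pi(\sigma)T(\sigma).
\end{equation}
For $\pi=1$ the right side is a quotient of three gamma functions by three. So $G_0$ is a Meijer function $G^{3,0}_{3,3}$, which for $0<t<1$ is given by its convergent series of residues (Erd\'elyi et al., \textit{Higher Transcendental Functions} I, §5.3). Applying the operator $\pi(\frac32-t\frac d{dt})$, we obtain in general
\begin{equation}\label{res}
G_0(t)=\sum\operatorname{Res}_\sigma\Bigl(\Gamma(\sigma-\tfrac32)\,\pi(\sigma)T(\sigma)\,t^{3/2-\sigma}\Bigr).
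\end{equation}
Call a term \textit{singular} unless it is a nonnegative integral power of $t$. Each pole $\sigma$ of $\pi T$ contributes to \eqref{res} exactly one singular term, with nonzero coefficient. This term is $t^{3/2-\sigma}$, multiplied by $\log t$ when the exponent is a nonnegative integer. There are no other singular terms.

The case $l=0$ of \eqref{FG} may be written
\[
F_\pi=V_0\sqrt{\frac ab}\,G_0(t)+\int_t^1G_0(\tau)\sum_{i\ge1}V_i\Bigl(\frac ab\Bigr)^{i+1/2}\frac{(\tau-t)^{i-1}}{(i-1)!}\,d\tau,\qquad b=1-at .
\]
Because $a<1$, the inner sum is holomorphic near the set $|\tau|\le1$, $t=0$. Consequently $F_\pi$ also has a convergent expansion at $t=0$ in the terms $t^{m/2}$ and $t^m\log t$. The integral raises the exponents of singular terms by at least one. Hence \textit{the largest singular term of $F_\pi$ is the one belonging to the greatest pole of $\pi T$.}

It follows that the leading term of $F_\pi$ is a multiple of a member of the decreasing scale
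\begin{equation}\label{scale}
\underbrace{t^{1-n/2},\ \dots,\ t^{-1},\ t^{-1/2}}_{n-2\text{ members}},\quad \log t,\ 1,\ t^{1/2},\quad t\log t,\ t,\quad t^2\log t,\ t^2,\quad\dots
\end{equation}
The singular members of this scale correspond, in order, to the poles of $T$.

\paragraph{§16}
Let $1\le N\le n+1+k$. The space of the $F_\pi$ with $\deg\pi\le N$ has a basis $f_0,\dots,f_N$ with distinct leading members of \eqref{scale}, ordered so that $f_{i+1}=o(f_i)$. Write $f_N=F_{\pi^\circ}$ with $\pi^\circ$ monic. We claim that \textit{$\pi^\circ$ has $N$ real roots, all greater than $z_k$.}

The function $f_N$ is of smaller order than each of the first $N$ members of \eqref{scale}. The exponents of these members are at most $\lceil k/2\rceil$, and
\[
s=\tfrac32-\lceil k/2\rceil>z_k,\qquad\text{since}\quad z_k=1-\lceil k/2\rceil\pm\tfrac13 .
\]
Suppose that they consist of $1,t,\dots,t^{M-1}$ and of $N-M$ singular members. By §15, $\pi^\circ$ must cancel the $N-M$ greatest poles of $T$, all of which are at least $s$. Write $\pi^\circ=\pi^\flat\pi^\sharp$, where $\pi^\flat$ has exactly these $N-M$ roots. If $M=0$, the claim is proved.

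Let $M\ge1$, so that $\frac52-M\ge s$. Every singular member with exponent at most $M-1$ precedes $t^{M-1}$ in the scale. Hence $\pi^\flat T$ has neither poles nor zeros on $[\frac52-M,\infty)$. For $\pi=\pi^\circ$ we therefore have, as $t\to0$,
\[
G_i(t)\longrightarrow(\pi^\circ T)(i+\tfrac32)\qquad(i\ge1-M).
\]
For $i\le0$ this follows by differentiating \eqref{res}. For $i\ge1$ it follows from \eqref{mel}, since $G_0$ is bounded and $G_i$ is its $i$-fold integral. The same remark gives $|G_i|\le C/i!$ for $i\ge0$.

Since $f_N=o(t^{M-1})$, its expansion shows that its derivatives of order less than $M$ tend to zero. We let $t\to0$ in \eqref{FG} for $l=0,\dots,M-1$, using dominated convergence. By the last remark of §11 we obtain
\[
\sum_{i\ge1-M}V_i^{(M-1)}a^i\,(\pi^\flat T)(i+\tfrac32)\,\pi^\sharp(i+\tfrac32)\,p(i+\tfrac32)=0
\]
for every polynomial $p$ of degree less than $M$.

If $\pi^\sharp$ changed sign fewer than $M$ times on $(\frac52-M,\infty)$, we could choose $p$ with the same changes of sign. All nonzero terms of the sum would then have one sign, and only finitely many terms would vanish, which is impossible. So $\pi^\sharp$ has $M$ roots greater than $s$, and the claim follows.

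\paragraph{§17}
Assume now $(\mathrm S_k)$. For each $b\in(1-a,1)$ there is then a unique monic polynomial $\pi^b$ of degree $N$ such that $F_{\pi^b}$ vanishes to order at least $N$ at $b$. We show that \textit{$\pi^b\to\pi^\circ$ as $b\to1$.}

Put $f_{i,0}=f_i$, and $f_{i,m+1}=(f_{i,m}/f_{m,m})'$ for $i>m$. All these functions are rational in $\log t$, with coefficients meromorphic in $\sqrt t$ at $t=0$. Thus their quotients have finite or infinite limits, and l'H\^opital's rule applies. It gives inductively $f_{i+1,m}=o(f_{i,m})$ for $i\ge m$.

If $F_{\pi^b}=\sum c_if_i$, the vanishing at $b$ implies
\[
\sum_{i\ge m}c_if_{i,m}(b)=0\qquad(0\le m<N).
\]
Hence $|c_m|\le o(1)\max_{i>m}|c_i|$ as $b\to1$, and so $c_m/c_N\to0$ for $m<N$. This says that $\pi^b/c_N\to\pi^\circ$. Both $\pi^b$ and $\pi^\circ$ are monic of degree $N$, so $c_N\to1$, as required.

\paragraph{§18}
The descent is now short. Put $u_i=\langle(\vartheta-z_k)^ig_k\rangle$ for $0\le i\le n+1+k$, and
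\[
\Delta_N=W(u_0,\dots,u_{N-1}),\qquad y_N=\frac{W(u_1,\dots,u_N)}{\Delta_N},\qquad \Delta_0=y_0=1 .
\]
The $\Delta_N$ are the Wronskians of $(\mathrm S_k)$. By \eqref{gk}, the numerators of the $y_N$, $1\le N\le n+1+k$, are the Wronskians of $(\mathrm S_{k-1})$. It suffices to prove that $y_N>0$.

At the centre $u_i$ is analytic and begins with a positive multiple of $E^{n+1+k-i}$. So $\Delta_N$ has the sign $(-1)^{N(N-1)/2}$ near the centre, and by $(\mathrm S_k)$ it has this sign on the whole interval. In particular $\Delta_{N-1}\Delta_{N+1}<0$.

Jacobi's identity, with $S=(u_1,\dots,u_{N-1})$, $f=u_0$ and $g=u_N$, gives
\[
\frac{dy_N}{db}=\frac{\Delta_{N-1}\Delta_{N+1}}{\Delta_N^2}\,y_{N-1}.
\]
On the other hand, Cramer's rule gives $y_N(b)=(-1)^N\pi^b(z_k)$. By §§16--17,
\[
\lim_{b\to1}y_N(b)=(-1)^N\pi^\circ(z_k)>0 .
\]
If $y_{N-1}>0$, then $y_N$ decreases to a positive limit, and so it is positive. Since $y_0=1$, all the $y_N$ are positive.

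Thus $(\mathrm S_k)$ implies $(\mathrm S_{k-1})$. Together with §14, this proves $(\mathrm S_0)$.

\paragraph{§19}
We can now prove the result announced in §2. Let $I\not\equiv0$. By §9, $(\mathrm S_0)$ and §4(a), the function $\Lambda I$ has at most $n+1$ zeros in $(1-a,1)$, counted with multiplicity. Since $\sqrt b\,I$ tends to zero at $b=1-a$, Rolle's theorem gives the same bound for $I$.

The space of the integrals has dimension $n+2$, so some $I\not\equiv0$ vanishes at any $n+1$ prescribed distinct points. By the bound just proved, these zeros are simple. This completes the proof.

By the theorem of Poincar\'e and Pontryagin, a perturbation of \eqref{sys} of degree $n$ with $I\not\equiv0$ therefore produces, for small $\varepsilon\ne0$, at most $n+1$ limit cycles from any compact part of the period annulus. Moreover, any $n+1$ ovals can be made to produce one hyperbolic limit cycle each. For $n\ge3$ we assert nothing about perturbations with $I\equiv0$, which lead to terms of higher order in $\varepsilon$.

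\paragraph{§20}
For $n=2$ there is no such reservation. By Iliev's description of the bifurcation functions, cited in §1, and Gavrilov's reduction to one-parameter perturbations (arXiv:0705.1112), the integrals $I$ determine the cyclicity of the open period annulus of a generic centre $Q_4$ under all quadratic perturbations. Our number $n+1$ is then three, in agreement with the theorem of Meng and Zhao.

\end{document}
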